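\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Decomposable Specht modules for double hook partitions in quantum characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{eg}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\begin{document}
\maketitle
\begin{center}
2020 Mathematics subject classification: 20C08, 20C30
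\end{center}

\begin{abstract}
Let $S_\lambda$ be a Specht module for the Iwahori--Hecke algebra of $\Sym_n$ at $q=-1$. In characteristic zero we determine the decomposability of $S_\lambda$ for every double hook $\lambda$, that is, every partition of Durfee size two. The decomposable modules are labelled by the $2$-separated partitions which are neither $2$-regular nor $2$-restricted, and by the partitions $(a+2,a+2,2^b)$ with $a$ and $b$ positive and even. Every other double hook labels an indecomposable module over every field, and in particular for the symmetric group in characteristic $2$. The proof combines the KLR grading with a new criterion, valid for partitions of any Durfee size, for $\End(S_\lambda)$ to be one-dimensional. We also extend the exceptional family to every Durfee size.
\end{abstract}

\section{Introduction}
The Specht modules $S_\lambda$, one for each partition $\lambda$ of $n$, are the basic objects in the representation theory of the symmetric group $\Sym_n$ and of its Iwahori--Hecke algebra $\HH_{\F,q}(\Sym_n)$. They are indecomposable unless $q=-1$, a condition which for the symmetric group means that $\Char\F=2$; see \cite{j}. When $q=-1$ they may decompose, and deciding which of them do is a problem that has been open since the 1970s.

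For hook partitions the problem was solved by Murphy \cite{gm} in characteristic $2$ and by Speyer \cite{s} in all other characteristics. Dodge and Fayers \cite{df} found the first decomposable examples which are not hooks, among the partitions $(a,3,1^b)$. They noticed that all known examples are \emph{$2$-separated}, and asked whether this condition is necessary. Donkin and Geranios \cite{dg} decomposed the Specht modules for the $2$-separated partitions of the form $(a,m-1,\dots,2,1^b)$. Bessenrodt, Bowman and Sutton \cite{bbs} decomposed $S_\lambda$ for all $2$-separated $\lambda$ in characteristic zero. By inflating the hook $(3,1^2)$ they also showed that in characteristic zero the condition is not necessary.

Less is known about indecomposability, which is the other half of any classification. Geranios and Higgins \cite{gh} proved in characteristic $2$ that $\End(S_\lambda)$ is one-dimensional when $\lambda=(a,m-1,\dots,2,1^b)$ with $a-m\equiv b\pmod 2$. Hemmer \cite{h} recently used the KLR grading to show that in characteristic $2$ only hooks can give a one-dimensional summand.

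Hooks are the partitions of Durfee size one. In this paper we treat all partitions of Durfee size two,
\[\lambda=(\lambda_1,\lambda_2,2^c,1^d),\qquad\lambda_1\geqslant\lambda_2\geqslant2,\]
which we call \emph{double hooks}. We show that over every field, a double hook with $S_\lambda$ decomposable is either $2$-separated or of the form $(a+2,a+2,2^b)$ with $a$ and $b$ positive and even. In characteristic zero all partitions of the second kind do give decomposable modules, and so we obtain a complete classification (Theorem \ref{main}). We do not solve the problem for arbitrary partitions. In positive characteristic we do not decide which members of the two remaining families decompose.

In section 2, we fix notation and recall the results that we need.

In section 3, we work with partitions of any shape, over any field. We prove that $\End(S_\lambda)$ is one-dimensional whenever the addable nodes, or the removable nodes, of one residue occupy an initial segment of the rows. This contains the theorem of Geranios and Higgins and the case of hooks of even size.

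In section 4, we show that over any field the composition factors of a $2$-separated Specht module all lie in one degree. This gives a test for the vanishing of graded homomorphisms.

In section 5, we combine the two preceding sections to prove indecomposability for double hooks.

Finally, in section 6, we show in characteristic zero that the Specht module for $((a+k)^k,k^b)$ has a simple direct summand whenever $a$ and $b$ are even, and we state the classification.

\section{Specht modules and their grading}
\subsection{The Iwahori--Hecke algebra}
Unless stated otherwise, $\F$ is an arbitrary field. Modules are finite-dimensional right modules.

\begin{defn}
The algebra $\HH_{\F,q}(\Sym_n)$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. We write $\HH_n$ for the case $q=-1$.
\end{defn}

A vector is \emph{invariant} under a parabolic subalgebra of $\HH_n$ if each generator of that subalgebra acts on it as $-1$.

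The algebra acts on the span of the words $w=w_1\dots w_n$ in the letters $1,2,\dots$ by
\[wT_i=\begin{cases}qw&\text{if }w_i=w_{i+1},\\ ws_i&\text{if }w_i<w_{i+1},\\ q\,ws_i+(q-1)w&\text{if }w_i>w_{i+1},\end{cases}\]
where $s_i$ exchanges the $i$th and $(i+1)$th letters. A word has \emph{content} $\lambda$ if it contains $\lambda_i$ letters $i$ for each $i$. The words of content $\lambda$ span the permutation module $M^\lambda$.

\begin{notn}
We write $\sigma(x)$ for the sum of all words of content $x$, and $\otimes$ for concatenation. If $X$ is a matrix of non-negative integers with columns $x^1,x^2,\dots$, we put $[X]=\sigma(x^1)\otimes\sigma(x^2)\otimes\cdots$.
\end{notn}

The vectors $[X]$ with row sums $\lambda$ and column sums $\mu$ form a basis for the space of vectors in $M^\lambda$ which are invariant under the parabolic subalgebra of type $\mu$. This space is $\Hom(M^\mu,M^\lambda)$. The Gaussian binomial coefficients at $q=-1$ are
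\begin{equation}\label{lucas}
\gauss{x+t}{t}=\begin{cases}0&\text{if $x$ and $t$ are both odd},\\[2pt] \binom{\lfloor x/2\rfloor+\lfloor t/2\rfloor}{\lfloor t/2\rfloor}&\text{otherwise}.\end{cases}
\end{equation}
The next lemma is a form of the standard multiplication rule in the $q$-Schur algebra \cite{blm}.

\begin{lem}\label{ops}
For $c,t\geqslant1$ there is an element $C_c^t\in\HH_n$, depending otherwise only on the column sums of $X$, such that
\[[X]C_c^t=\sum\pm\prod_i\gauss{X_{ic}+t_i}{t_i}[X'].\]
The sum is over all $(t_i)$ with $0\leqslant t_i\leqslant X_{i,c+1}$ and $\sum t_i=t$, and $X'$ is obtained from $X$ by moving $t_i$ from position $(i,c+1)$ to position $(i,c)$ for each $i$. The sign is $+$ if every $t_i$ is even. There are homomorphisms $R_c^t$ between permutation modules which satisfy the same formula with rows in place of columns.
\end{lem}

\begin{proof}
Split the first $t$ letters off $\sigma(x^{c+1})$, and use the identity
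\[(\sigma(x)\otimes\sigma(y))\sum_wT_w=q^{\sum_{i>j}x_iy_j}\prod_i\gauss{x_i+y_i}{y_i}\,\sigma(x+y),\]
where $w$ runs over the minimal length right coset representatives of $\Sym_{|x|}\times\Sym_{|y|}$ in $\Sym_{|x|+|y|}$. Viewed as elements of $\HH_n$, the $[X]$ are sums over double cosets, and the anti-automorphism fixing each $T_i$ transposes $X$. This gives the statement for rows.
\end{proof}

\subsection{Specht modules}
We identify a partition with its Young diagram, and write $\lambda'$ for its conjugate. Let $J_\lambda$ be the matrix with entry $1$ at the nodes of $\lambda$ and $0$ elsewhere. It is the only $(0,1)$-matrix with row sums $\lambda$ and column sums $\lambda'$.

\begin{defn}
The \emph{Specht module} $S_\lambda$ is the submodule of $M^\lambda$ generated by $z_\lambda=[J_\lambda]$.
\end{defn}

\begin{thm}\cite[Theorem 7.5]{dj}\label{kernel}
$S_\lambda$ is the intersection of the kernels of the maps $R_c^t$ on $M^\lambda$.
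\end{thm}

In characteristic $2$, the following description of homomorphisms is the starting point of Geranios and Higgins \cite{gh}.

\begin{cor}\label{homs}
We have $S_\lambda^*\cong S_{\lambda'}$. Evaluation at $z_\lambda$ identifies $\Hom(S_\lambda,S_\mu)$ with the space of linear combinations of the $[X]$, with row sums $\mu$ and column sums $\lambda'$, which are killed by all $R_c^t$ and all $C_c^t$.
\end{cor}

\begin{proof}
Permutation modules carry non-degenerate associative bilinear forms, for which taking adjoints transposes matrices, up to sign. So the map $M^{\lambda'}\to M^\lambda$ given by $J_\lambda$, whose image is $S_\lambda$, has an adjoint with image $S_{\lambda'}$. Hence $S_\lambda^*\cong S_{\lambda'}$, and the kernel of $M^{\lambda'}\to S_\lambda$ is the orthogonal complement of $S_{\lambda'}$. By Theorem \ref{kernel} this complement is generated by the images of the generator of $M^{\lambda'}$ under the $C_c^t$. Now apply Theorem \ref{kernel} to $\mu$.
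\end{proof}

A partition is \emph{$2$-regular} if its non-zero parts are distinct, and \emph{$2$-restricted} if its conjugate is $2$-regular. If $\mu$ is $2$-regular then $S_\mu$ has a simple head $D^\mu$. These are all the simple modules, and they are self-dual. Let $\delta_k=(k,k-1,\dots,1)$. The \emph{regularisation} $\lambda^R$ is obtained by sliding the nodes of $\lambda$ as far up their antidiagonals as possible. Its number of rows is the largest $k$ such that $\delta_k\subseteq\lambda$.

\begin{thm}\cite{j2}\label{reg}
If $D^\mu$ is a composition factor of $S_\lambda$ then $\mu\trianglerighteq\lambda^R$. The factor $D^{\lambda^R}$ occurs exactly once.
\end{thm}

\subsection{Graded Specht modules}
By \cite{bk1}, $\HH_n$ is isomorphic to a cyclotomic Khovanov--Lauda--Rouquier (KLR) algebra, and is therefore $\mathbb{Z}$-graded. We grade $S_\lambda$ as the column Specht module of \cite{kmr}, and $D^\mu$ as the head of $S_\mu$. We write $M\langle d\rangle$ for $M$ shifted up by $d$, and $v^d[M]$ for its class in the Grothendieck group. We write $\Hom^0$ and $\End^0$ for the maps of degree $0$.

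If $\End^0(S_\lambda)=\F$ then $S_\lambda$ is indecomposable as a graded module, and hence as an ungraded module \cite{gg}. By \cite[Theorems 7.25 and 8.5]{kmr}, $\End^0(S_\lambda)$ and $\End^0(S_{\lambda'})$ are anti-isomorphic. So we may always replace $\lambda$ by $\lambda'$.

The \emph{residue} of the node $(r,c)$ is $c-r\pmod2$, and an \emph{$i$-node} is a node of residue $i$. The block of $S_\lambda$ is determined by the multiset of residues of $\lambda$, or equivalently by its $2$-core. The \emph{$i$-signature} of $\lambda$ lists its addable $i$-nodes (as $+$) and its removable $i$-nodes (as $-$) from top to bottom.

\begin{defn}
Let $A$ be a set of removable $i$-nodes of $\lambda$, or a single addable $i$-node. For each node of $A$, add up the signs in the $i$-signature which lie above it and do not belong to $A$. We write $d(A)$ for the total.
\end{defn}

We write $e_i$ and $f_i$ for $i$-restriction and $i$-induction. These functors are exact and $f_i$ is left adjoint to $e_i$. If we ignore the grading, it is also right adjoint.

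\begin{thm}\cite[Theorem 4.11]{bkw}, \cite{hm}\label{branch}
\begin{enumerate}
\item $e_iS_\lambda$ has a filtration with factors $S_{\lambda\setminus A}\langle d(A)\rangle$, one for each removable $i$-node $A$. The highest such node gives a submodule. If $A$ is the highest of all the removable nodes of $\lambda$, this submodule contains the generator of $S_\lambda$.
\item $f_iS_\lambda$ has a filtration with factors $S_{\lambda\cup A}\langle d(A)\rangle$, one for each addable $i$-node $A$. The highest such node gives a quotient and the lowest gives a submodule.
\end{enumerate}
\end{thm}

The functor $e_i^r$ is a direct sum of $r!$ shifts of the divided power $e_i^{(r)}$ (see \cite{bk2}), and
\begin{equation}\label{div}
[e_i^{(r)}S_\lambda]=\sum_Av^{d(A)}[S_{\lambda\setminus A}],
\end{equation}
summed over all sets $A$ of $r$ removable $i$-nodes.

\begin{defn}
A set $A$ of $r$ removable $i$-nodes is a \emph{top set} if it consists of the first $r$ terms of the $i$-signature, or of the highest removable node of $\lambda$ alone. It is a \emph{bottom set} if it consists of the last $r$ terms of the $i$-signature.
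\end{defn}

\begin{lem}\label{detect}
Suppose that sets $A_1,\dots,A_l$ are removed from $\lambda$ in turn, where $A_j$ consists of $r_j$ nodes of residue $i_j$. Let $\Phi=e_{i_l}^{(r_l)}\cdots e_{i_1}^{(r_1)}$. If each $A_j$ is a top set, then $\Phi I\neq0$ for every non-zero quotient $I$ of $S_\lambda$. If each $A_j$ is a bottom set, then $\Phi I\neq0$ for every non-zero submodule $I$ of $S_\lambda$.
\end{lem}

\begin{proof}
Ignore the grading. If $A$ is a top set then $S_\lambda$ is a quotient of $f_i^rS_{\lambda\setminus A}$. For the highest removable node this follows from Theorem \ref{branch}(1). Otherwise, add the nodes of $A$ from the top down and use Theorem \ref{branch}(2). Similarly, if $A$ is a bottom set then $S_\lambda$ embeds in $f_i^rS_{\lambda\setminus A}$. Now iterate, and use adjointness.
\end{proof}

\section{One-dimensional endomorphism algebras}
Throughout this section we fix $r\geqslant1$ and put $\omega=\sigma(1^r)$, the sum of all arrangements of the letters $1,\dots,r$.

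\begin{lem}\label{braid}
For each $s$ there is a unit $\beta\in\HH_{s+r}$ such that $(w\otimes\omega)\beta=\pm\,\omega\otimes w$ for all words $w$ of length $s$. The sign depends only on the content of $w$.
\end{lem}

\begin{proof}
By moving one letter at a time, we may assume that $w$ is a single letter $j$. Take $\beta=T_1^{-1}\cdots T_r^{-1}$. If $j>r$ then each $T_k^{-1}$ simply moves $j$ one place to the right.

Suppose $j\leqslant r$. Work over $\mathbb{Z}[q^{\pm1}]$, and lift $\omega$ to $\omega_q=\sum(-q)^{-\ell(u)}u$, summed over the arrangements $u$ of $1,\dots,r$. Among the vectors with the same content as $j\otimes\omega_q$, those on which $T_2,\dots,T_r$ act as $-1$ are the multiples of $j\otimes\omega_q$. Those on which $T_1,\dots,T_{r-1}$ act as $-1$ are the multiples of $\omega_q\otimes j$. Since $T_{k+1}\beta=\beta T_k$ for $k<r$, the unit $\beta$ maps the first of these lattices onto the second. So $(j\otimes\omega_q)\beta$ is $\omega_q\otimes j$ times a unit of $\mathbb{Z}[q^{\pm1}]$. Now set $q=-1$.
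\end{proof}

The \emph{support} of a vector $\sum\gamma_X[X]$ is the set of $X$ with $\gamma_X\neq0$.

\begin{lem}\label{spread}
Suppose $m=\sum\gamma_X[X]$ is killed by $C_c^1$ and $C_c^2$. If either of the following holds for column $c$ of every matrix in the support of $m$, then it also holds for column $c+1$:
\begin{enumerate}
\item all entries are $0$ or $1$;
\item all entries below row $r$ are $0$.
\end{enumerate}
The analogue of the first statement holds for rows, with $R_c^t$ in place of $C_c^t$.
\end{lem}

\begin{proof}
1. Suppose that $X$ is in the support and $X_{i,c+1}\geqslant2$. Obtain $Z$ from $X$ by moving $2$ from position $(i,c+1)$ to position $(i,c)$, so that $Z_{ic}$ is $2$ or $3$. Any other contribution to the coefficient of $[Z]$ in $mC_c^2$ would add $1$ to an entry $1$ in position $(i,c)$, and so vanishes by \eqref{lucas}. The coefficient is therefore $\pm\gamma_X\gauss{Z_{ic}}{2}=\pm\gamma_X$, a contradiction. The proof for rows is the same.

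2. Suppose that $X$ is in the support and $X_{i,c+1}\geqslant1$ with $i>r$. Obtain $Z$ by moving $1$ from $(i,c+1)$ to $(i,c)$. No other matrix in the support contributes to the coefficient of $[Z]$ in $mC_c^1$, so this coefficient is $\pm\gamma_X$. Again we have a contradiction.
\end{proof}

The next result is the key to this section. It says that an endomorphism of $S_\nu$ which is compatible with adding a column to $\nu$ must be a scalar.

\begin{prop}\label{column}
Let $\nu$ be a partition and $m\in S_\nu$. Suppose that every element of $\HH_{|\nu|+r}$ which kills $z_\nu\otimes\omega$ also kills $m\otimes\omega$. Then $m$ is a scalar multiple of $z_\nu$.
\end{prop}

\begin{proof}
Every element of $\HH_{|\nu|}$ which kills $z_\nu$ kills $m$. So by Corollary \ref{homs}, $m=\sum\gamma_X[X]$, where each $X$ has row sums $\nu$ and column sums $\nu'$, and $m$ is killed by all $R_c^t$ and $C_c^t$. We must show that every $X$ in the support is a $(0,1)$-matrix.

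Let $s=\nu_r$. For $0\leqslant c\leqslant s$, let $X^{(c)}$ be obtained from $X$ by inserting the column $(1^r,0,\dots)$ after column $c$. By Lemma \ref{braid}, a suitable unit sends $[X]\otimes\omega$ to $\pm[X^{(c)}]$ for all $X$. Hence every element which kills $[J_\nu^{(c)}]$ also kills a vector $m^{(c)}=\sum\pm\gamma_X[X^{(c)}]$.

First let $1\leqslant c\leqslant s$. Column $c$ of $J_\nu$ has entry $1$ in rows $1,\dots,r$, so $C_c^1$ kills $[J_\nu^{(c)}]$, and hence kills $m^{(c)}$. The terms of $m^{(c)}C_c^1$ are indexed by pairs $(X,i)$ with $i\leqslant r$. Different pairs give different matrices, because $i$ can be read off from the inserted column. The coefficient of the term $(X,i)$ is $\pm\gamma_X\gauss{X_{ic}+1}{1}$. So for every $X$ in the support,
\begin{equation}\label{odd}
X_{ic}\text{ is odd whenever $i\leqslant r$ and $c\leqslant s$.}
\end{equation}
Row $r$ has sum $s$, so it must equal $(1^s,0,\dots)$. By Lemma \ref{spread} for rows, all entries in rows $r,r+1,\dots$ are $0$ or $1$.

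Next, column $s+1$ of $J_\nu$ has fewer than $r$ non-zero entries, so $[J_\nu^{(s)}]$ is killed by every $C_{s+1}^t$. Apply Lemma \ref{spread} to $m^{(s)}$, starting from the inserted column, and then repeatedly to $m$. We find that columns $s+1,s+2,\dots$ of every $X$ in the support have entries $0$ or $1$, and vanish below row $r$.

It follows that the entries $X_{ic}$ with $i\leqslant r$ and $c\leqslant s$ have sum
\[\sum_{i\leqslant r}\nu_i-\sum_{c>s}\nu'_c=rs.\]
By \eqref{odd} they all equal $1$. So $X$ is a $(0,1)$-matrix, and $X=J_\nu$.
\end{proof}

\begin{thm}\label{scalar}
Suppose that for some residue $i$ and some $r\geqslant1$, one of the following holds.
\begin{enumerate}
\item The rows containing addable $i$-nodes of $\lambda$ are precisely rows $1,\dots,r$.
\item The rows containing removable $i$-nodes of $\lambda$ are precisely rows $1,\dots,r$.
\end{enumerate}
Then $\End(S_\lambda)=\F$. The same is true with columns in place of rows.
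\end{thm}

\begin{proof}
The statement for columns follows from that for rows by duality. Let $\varphi\in\End(S_\lambda)$. For any partition $\nu$, Lemma \ref{braid} shows that $z_\nu\otimes\omega$ generates $S_{\nu+(1^r)}$.

1. Let $\mu=\lambda+(1^r)$, and let $N$ be the module induced from the outer tensor product of $S_\lambda$ with the one-dimensional $\HH_r$-module. The map $m\mapsto m\otimes\omega$ extends to a surjection $\pi:N\to S_\mu$.

Lifting to generic $q$ and using Pieri's rule, we see that $N$ has the same composition factors as $\bigoplus S_\kappa$, summed over the $\kappa$ obtained by adding a vertical strip of size $r$ to $\lambda$. If $\kappa$ lies in the block of $\mu$ then all the added nodes have residue $i$. They are therefore addable nodes of $\lambda$, and $\kappa=\mu$. So $\ker\pi$ is the sum of the other block components of $N$, and is preserved by the endomorphism of $N$ induced from $\varphi$. Thus Proposition \ref{column} applies with $\nu=\lambda$ and $m=\varphi(z_\lambda)$.

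2. Let $\nu=\lambda-(1^r)$. The subspace $e_i^rS_\lambda$ of $S_\lambda$ is the component of its restriction to $\HH_{|\nu|}$ lying in the block of $\nu$. It has dimension $r!\dim S_\nu$.

The affine Hecke algebra of the last $r$ strands (degenerate if $\Char\F=2$) acts on this subspace. Every composition factor is the Kato module, which restricts to the regular $\HH_r$-module; see \cite{gv} and \cite[Section 4.3]{k}. So $e_i^rS_\lambda$ is free over $\HH_r$, and its space of $\HH_r$-invariants has dimension $\dim S_\nu$. This space contains $S_\nu\otimes\omega$, and so is equal to it.

Hence $\varphi(z_\nu\otimes\omega)=m\otimes\omega$ for some $m\in S_\nu$. By Proposition \ref{column}, $\varphi$ acts as a scalar on the generator $z_\nu\otimes\omega$.
\end{proof}

\begin{eg}
A hook of even size with at least two columns satisfies the second condition with $r=1$. So does $(a,m-1,\dots,2,1^b)$, for $a\geqslant m$, when $a-m$ and $b$ are both odd. When they are both even, it satisfies that condition with $r=m-1$. This recovers \cite[Section 4]{s} and the main theorem of \cite{gh}, over every field.
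\end{eg}

\section{Specht modules for $2$-separated partitions}
\begin{defn}
A partition is \emph{$2$-separated} if it is obtained from some $\delta_k$ by adding $2\alpha_j$ nodes to row $j$ and $2\beta_j$ nodes to column $j$ for each $j$, where $\alpha$ and $\beta$ are partitions with at most $k+1$ non-zero parts between them. We denote it by $\delta_k[\alpha,\beta]$.
\end{defn}

This partition has $2$-core $\delta_k$. It is $2$-regular if and only if $\beta=\varnothing$, and $2$-restricted if and only if $\alpha=\varnothing$.

\begin{thm}\cite[Theorem A]{bbs}\label{sep}
Suppose $\Char\F=0$. Then $S_{\delta_k[\alpha,\beta]}$ is semisimple, and its multiplicities are the coefficients in the product $s_\alpha s_\beta$ of Schur functions. In particular, it is decomposable if and only if $\alpha$ and $\beta$ are both non-empty.
\end{thm}

We now introduce some notation for computing the integers $d(A)$.

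\begin{defn}
A \emph{frame} for $\lambda$ is a pair $(r,s)$ such that the node $V=(r+1,s+1)$ is not in $\lambda$, while $(r,s)\in\lambda$ if $r,s\geqslant1$. Its \emph{lines} are rows $1,\dots,r$ and columns $s,\dots,1$, in that order, denoted by $\mathsf R_1,\dots,\mathsf R_r,\mathsf C_s,\dots,\mathsf C_1$. The \emph{type} of a line is the residue of the first node beyond its end. The \emph{pattern} of $\lambda$ is the list of types, with a bar between the rows and the columns.
\end{defn}

Adding or removing a node at the end of a line changes its type. Write $+$ for each line of type $i$ and $-$ for each other line, and insert a further $+$ at the bar if $V$ has residue $i$. Each $+$ stands for $V$ or for the node beyond a line, and each $-$ for the last node of a line.

The resulting sequence differs from the $i$-signature only by adjacent pairs of opposite signs. Such a pair arises from two rows or two columns of equal length, or from $V$ when it is not addable. (If $(r,s)$ is removable, the three signs $-+-$ stand for this one node.) So we can compute $d(A)$ from the pattern whenever $(r,s)\notin A$.

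Suppose that $r,s\geqslant1$ and all lines have the same type. Then consecutive rows, and consecutive columns, of the frame differ in length by odd numbers, and $\lambda_r-s\equiv\lambda'_s-r\pmod2$. Hence $\lambda=\delta_k[\alpha,\beta]$, where $k$ is $r+s-1$ or $r+s$, $\alpha$ has at most $r$ parts and $\beta$ has at most $s$ parts.

In characteristic zero, the next result is contained in the graded version of Theorem \ref{sep} given in \cite{bbs}.

\begin{prop}\label{pure}
Over any field, every graded composition factor of $S_{\delta_k[\alpha,\beta]}$ has the form $D^\mu\langle|\beta|\rangle$.
\end{prop}

\begin{proof}
Let $\lambda=\delta_k[\alpha,\beta]$, and suppose $D^\mu\langle j\rangle$ is a composition factor of $S_\lambda$. Since $\delta_{k+2}\not\subseteq\lambda$, Theorem \ref{reg} shows that $\mu$ has at most $k+1$ rows. As $\mu$ has $2$-core $\delta_k$, we get $\mu=\delta_k[\gamma,\varnothing]$ for some $\gamma$. Let $i\equiv k\pmod2$, and let $\Phi$ be the composite of the functors $e_i^{(m)}e_{1-i}^{(m)}$ for $m=\gamma'_1,\gamma'_2,\dots$.

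We compute $[\Phi S_\lambda]$ by \eqref{div}. Every term is a shift of $[S_{\delta_k}]$, so nodes of $\delta_k$ are never removed. Choose a frame with $r+s=k+1$ whose rows contain the nodes added by $\alpha$ and whose columns contain those added by $\beta$. All its lines have type $i$, and $V$ has residue $1-i$.

The functor $e_{1-i}^{(m)}$ removes a node from each of $m$ chosen lines, and $e_i^{(m)}$ must then remove another node from each of the same lines. Suppose that a chosen line has $u$ unchosen lines above it. At the first step it contributes $-u$ to the shift if it is a row, and $1-u$ if it is a column. At the second step it contributes $u$. So the total shift is the number of pairs of nodes removed from columns, and
\[[\Phi S_\lambda]=Nv^{|\beta|}[S_{\delta_k}]\]
for some integer $N\geqslant0$.

The same calculation applies to $\delta_k[\eta,\varnothing]$ whenever $|\eta|=|\gamma|$. In that case $N$ counts the ways to strip $\eta$ by vertical strips of sizes $\gamma'_1,\gamma'_2,\dots$. So $N=1$ if $\eta=\gamma$, and $N=0$ if $\eta\vartriangleright\gamma$. Hence $\Phi$ kills every composition factor of $S_\mu$ other than its head, and $[\Phi D^\mu]=[S_{\delta_k}]$. Since $\Phi$ is exact, we conclude that $j=|\beta|$.
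\end{proof}

\begin{defn}
The \emph{height} of the module $S_{\delta_k[\alpha,\beta]}\langle d\rangle$, or of its class, is $d+|\beta|$.
\end{defn}

\begin{cor}\label{height}
Let $M$ and $N$ be shifts of Specht modules, and let $\Phi$ be a composite of divided powers, possibly the identity. Suppose that:
\begin{enumerate}
\item $\Phi$ kills no non-zero quotient of $M$, or kills no non-zero submodule of $N$;
\item all terms in the expansions of $[\Phi M]$ and $[\Phi N]$ by \eqref{div} are $2$-separated;
\item no term of $[\Phi M]$ has the same height as a term of $[\Phi N]$.
\end{enumerate}
Then $\Hom^0(M,N)=0$.
\end{cor}

\begin{proof}
Let $I$ be the image of a map of degree $0$. Then $\Phi I$ is a quotient of $\Phi M$ and a submodule of $\Phi N$. By Proposition \ref{pure}, these two modules have no graded composition factor in common. So $\Phi I=0$, and hence $I=0$.
\end{proof}

\section{Indecomposability for double hook partitions}
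We will use the following reduction.

\begin{lem}\label{step}
Let $A$ be the highest removable node of $\lambda$. Suppose that $\End^0(S_{\lambda\setminus A})=\F$, and that
\begin{equation}\label{vanish}
\Hom^0\bigl(S_{\lambda\setminus A}\langle d(A)\rangle,\,S_{\lambda\setminus B}\langle d(B)\rangle\bigr)=0
\end{equation}
for every other removable node $B$ with the same residue as $A$. Then $\End^0(S_\lambda)=\F$.
\end{lem}

\begin{proof}
Let $i$ be the residue of $A$. By \eqref{vanish} and Theorem \ref{branch}(1), an endomorphism of $S_\lambda$ of degree $0$ preserves the submodule $S_{\lambda\setminus A}\langle d(A)\rangle$ of $e_iS_\lambda$. It acts on this submodule as a scalar, and the submodule contains a generator of $S_\lambda$.
\end{proof}

\begin{notn}
In this section $A$ is always the highest removable node of $\lambda$, and $B$ is another removable node of the same residue. We write $M$ and $N$ for the two modules in \eqref{vanish}. We work in a frame $(2,s)$, and name a removable node by the line that it ends.

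The partitions whose heights we compare will lie in one block and have constant pattern, so they are $2$-separated. Up to a constant which is common to all of them, the height of a term is
\[h=(\text{total shift})-\tfrac12(\text{number of nodes removed from columns $1,\dots,s$ of $\lambda$}).\]
Here an added node counts as $-1$ nodes removed. We list every term that the pattern allows. A term is absent if its nodes are not actually removable, but this does no harm in Corollary \ref{height}.
\end{notn}

\begin{prop}\label{onetype}
Suppose that $(2,s)$ is a frame for $\lambda$, where $s\in\{1,2\}$, and that $V$ is addable. If the columns all have the same type and the pattern is not constant, then $\End^0(S_\lambda)=\F$.
\end{prop}

\begin{proof}
Let the columns have type $x$, and put $y=1-x$. Theorem \ref{scalar} deals with all but one of the possibilities.
\begin{itemize}
\item If the rows have types $y,y$, the removable $x$-nodes are those in rows $1$ and $2$.
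\item If the rows have types $y,x$ and $\lambda_1>\lambda_2$, the only removable $x$-node is in row $1$.
\item Suppose the rows have types $y,x$ and $\lambda_1=\lambda_2$. If $V$ has residue $x$, the only addable $y$-node is in row $1$. If $V$ has residue $y$, the addable $x$-nodes are those in columns $1,\dots,s$.
\item If the rows have types $x,y$ and $\lambda_1=\lambda_2$, the removable $y$-nodes are those in columns $1,\dots,s$.
\end{itemize}

So suppose the rows have types $x,y$ and $\lambda_1>\lambda_2$. Then $A=\mathsf R_1$ has residue $y$, and $d(A)=0$. The rows of $\lambda\setminus A$ both have type $y$, so $\End(S_{\lambda\setminus A})=\F$ by the first case. The removable $x$-nodes of $\lambda\setminus A$ are $\mathsf R_1$ and $\mathsf R_2$, and they form a top set. Take $\Phi=e_x^{(2)}$. Then $[\Phi M]$ has one term, with $h=0$.

Let $\epsilon=1$ if $V$ has residue $y$, and $\epsilon=0$ otherwise. We have $B=\mathsf C_j$ for some $j$, and $d(B)=\epsilon-(s-j)$. The only possible term of $[\Phi N]$ comes from removing $\mathsf R_2$ and $\mathsf C_j$. These contribute $1$ and $1+(1-\epsilon)+(s-j)$ to the shift. The total shift is $3$, and two nodes have been removed from column $j$, so $h=2$. The result follows from Lemma \ref{detect}, Corollary \ref{height} and Lemma \ref{step}.
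\end{proof}

\begin{prop}\label{twotypes}
Suppose that $(2,2)$ is a frame for $\lambda$ and that $V=(3,3)$ is addable. Suppose that the two rows have different types, and so do the two columns. Then $\End^0(S_\lambda)=\F$, unless $\lambda=(a+2,a+2,2^b)$ with $a$ and $b$ even.
\end{prop}

\begin{proof}
Put $a_j=\lambda_j-2$ and $b_j=\lambda'_j-2$ for $j=1,2$. These integers are positive, $V$ has residue $0$, and the pattern is
\[(a_1,\,a_2+1\mid b_2+1,\,b_1)\pmod 2.\]
By hypothesis $a_1\equiv a_2$ and $b_1\equiv b_2\pmod2$. Conjugation reverses the pattern, so we need only consider the following cases:
\begin{enumerate}
\item pattern $(1,0\mid1,0)$ with $a_1>a_2$;
\item pattern $(1,0\mid0,1)$ with $a_1>a_2$;
\item pattern $(0,1\mid0,1)$ with $b_1=b_2$;
\item pattern $(1,0\mid0,1)$ with $a_1=a_2\geqslant b_1=b_2$;
\item pattern $(0,1\mid1,0)$ with $a_1>a_2$.
\end{enumerate}
If $a_1=a_2$ in case 3, the only addable $1$-node is in column $1$. If $b_1=b_2$ in case 5, the only removable $1$-node is in row $1$. Theorem \ref{scalar} covers both of these, so we exclude them. We also postpone $\lambda=(3,3,2)$ to the end of case 4.

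In all that remains, the rows of $\lambda\setminus A$ have the same type and $V$ is still addable. So $\End^0(S_{\lambda\setminus A})=\F$, by Proposition \ref{onetype} applied to the conjugate partition. There is at most one node $B$, and it suffices to prove \eqref{vanish} for it.

\begin{enumerate}[leftmargin=*]
\item Here $A=\mathsf R_1$ and $B=\mathsf C_2$, with $d(A)=0$ and $d(B)=1$. Take $\Phi=e_1^{(3)}$.

The partition $\lambda\setminus B$ has pattern $(1,0\mid0,0)$, and $\{\mathsf R_2,\mathsf C_2,\mathsf C_1\}$ is a bottom set. It has $d=3$, so $[\Phi N]$ has one term, with $h=1+3-\frac32=\frac52$.

The partition $\lambda\setminus A$ has pattern $(0,0\mid1,0)$. The only possible term of $[\Phi M]$ comes from $\{\mathsf R_1,\mathsf R_2,\mathsf C_1\}$, which has $d=1$. This gives $h=\frac12$, and Corollary \ref{height} applies.

\item Here $A=\mathsf R_1$ and $d(A)=0$. If $B$ exists, then $B=\mathsf C_1$ and $d(B)=2$. Take $\Phi=e_1^{(3)}$.

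The partition $\lambda\setminus A$ has pattern $(0,0\mid0,1)$, and $\{\mathsf R_1,\mathsf R_2,\mathsf C_2\}$ is a top set. So $[\Phi M]$ has one term, with $h=-\frac12$.

The partition $\lambda\setminus B$ has pattern $(1,0\mid0,0)$. The only possible term of $[\Phi N]$ has $h=2+3-\frac32=\frac72$, and Corollary \ref{height} applies.

\item Here $A=\mathsf R_1$ and $B=\mathsf C_2$, with $d(A)=d(B)=0$. Take $\Phi=e_1^{(3)}e_0^{(2)}$.

The partition $\lambda\setminus A$ has pattern $(1,1\mid0,1)$ and equal columns. So its only removable $0$-nodes form the top set $\{\mathsf R_1,\mathsf R_2\}$. Since $a_2\geqslant2$, removing these leaves $\{\mathsf R_1,\mathsf R_2,\mathsf C_2\}$ as a top set of residue $1$. So $[\Phi M]$ has one term, with $h=-\frac12$.

The partition $\lambda\setminus B$ has pattern $(0,1\mid1,1)$. The possible terms of $[\Phi N]$ are as follows.
\[\begin{array}{c|c|c|c|c|c}
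\text{$0$-nodes}&d&\text{new pattern}&\text{$1$-nodes}&d&h\\\hline
\mathsf R_2,\mathsf C_2&3&(0,0\mid0,1)&\mathsf R_1,\mathsf R_2,\mathsf C_2&0&3-\frac32\\[2pt]
\mathsf R_2,\mathsf C_1&2&(0,0\mid1,0)&\mathsf R_1,\mathsf R_2,\mathsf C_1&1&3-\frac32\\[2pt]
\mathsf C_2,\mathsf C_1&2&(0,1\mid0,0)&\mathsf R_1,\mathsf C_2,\mathsf C_1&2&4-\frac52
\end{array}\]
All of them have $h=\frac32$, and Corollary \ref{height} applies.

\item Here $A=\mathsf R_2$ and $B=\mathsf C_2$, with $d(A)=1$ and $d(B)=0$.

Suppose first that $a_1\geqslant3$, and take $\Phi=e_1^{(3)}e_0^{(2)}$. The partition $\lambda\setminus A$ has pattern $(1,1\mid0,1)$ and equal columns. The same top sets as in case 3 give the one term of $[\Phi M]$, now with $h=1-\frac12=\frac12$.

The partition $\lambda\setminus B$ has pattern $(1,0\mid1,1)$ and equal rows. The only possible term of $[\Phi N]$ comes from removing $\{\mathsf C_2,\mathsf C_1\}$, with $d=2$, and then $\{\mathsf R_2,\mathsf C_2,\mathsf C_1\}$, with $d=3$. It has $h=5-\frac52=\frac52$, and Corollary \ref{height} applies.

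Now let $\lambda=(3,3,2)$. The only removable $0$-node of $\lambda\setminus A=(3,2,2)$ is in row $1$, so $\End(S_{\lambda\setminus A})=\F$. Take $\Phi=e_1e_0$, corresponding to the top sets $\{(1,3)\}$ and $\{(3,2)\}$. We have
\[[\Phi M]=v[S_{(2,2,1)}],\qquad[\Phi N]=v[S_{(3,2)}].\]
Since $(2,2,1)=\delta_1[\varnothing,(1,1)]$ and $(3,2)=\delta_1[(1,1),\varnothing]$, these have heights $3$ and $1$. Corollary \ref{height} applies once more.

\item Here $A=\mathsf R_1$ and $B=\mathsf C_1$, with $d(A)=0$ and $d(B)=1$. Let $\nu$ be obtained from $\lambda\setminus B$ by adding a node to row $1$. It has pattern $(1,1\mid1,1)$.

By Theorem \ref{branch}(1), $N$ embeds in $e_0S_\nu\langle1\rangle$. So a non-zero map $M\to N$ of degree $0$ would give a non-zero map $f_0M\to S_\nu\langle1\rangle$ of degree $0$. The $0$-signature of $\lambda\setminus A$ is $--+-+$. Therefore $f_0M$ has two factors, $S_\kappa\langle-2\rangle$ and $S_\tau\langle-2\rangle$, where $\kappa$ is obtained from $\lambda\setminus A$ by adding a node to column $1$, and $\tau$ by adding $V$. We show that neither has a non-zero map of degree $0$ to $S_\nu\langle1\rangle$.

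The partition $\kappa$ has constant pattern, and $S_\kappa\langle-2\rangle$ has $h=-2+\frac12$, whereas $S_\nu\langle1\rangle$ has $h=1-\frac12$. So we may apply Corollary \ref{height} with $\Phi$ the identity.

For $\tau$ we take $\Phi=e_0^{(4)}$. The $0$-signature of $\tau$ is $----+$, so its removable $0$-nodes $\mathsf R_1,\mathsf R_2,V,\mathsf C_2$ form a top set. Removing them gives the pattern $(0,0\mid0,0)$, with $h=-2-\frac12$. The removable $0$-nodes of $\nu$ are $\mathsf R_1,\mathsf R_2,\mathsf C_2,\mathsf C_1$, with $d=2$. Removing them gives the same pattern, with $h=1+2-\frac32$. These heights differ, and we are done.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{indec}
Let $\F$ be any field, and let $\lambda$ be a double hook. Suppose that $\lambda$ is not $2$-separated, and is not of the form $(a+2,a+2,2^b)$ with $a$ and $b$ positive and even. Then $\End^0(S_\lambda)=\F$, and $S_\lambda$ is indecomposable.
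\end{thm}

\begin{proof}
Suppose $\lambda$ has two rows. If they have different lengths, then Theorem \ref{scalar}(2) applies. If they have the same length, then $\lambda$ has only one removable node, and Lemma \ref{step} reduces us to the previous case.

After conjugating if necessary, we are left with two possibilities: $(2,1)$ is a frame with $V$ addable, or $(2,2)$ is a frame with $V$ addable. The pattern is not constant, because $\lambda$ is not $2$-separated. So Proposition \ref{onetype} applies to $\lambda$ or $\lambda'$, or else Proposition \ref{twotypes} applies.
\end{proof}

\section{Decomposability for thick hooks}
Until the final theorem we assume that $\Char\F=0$. We fix $k\geqslant1$ and $a,b\geqslant0$, and put
\[\lambda=((a+k)^k,k^b),\qquad m=a+b+k,\qquad\mu=(m^k).\]
We call $\lambda$ a \emph{thick hook}. We will show that for even $a$ and $b$, the module $S_\mu$ is a quotient and a submodule of $S_\lambda$, and occurs only once as a composition factor.

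\begin{lem}\label{map}
If $b$ is even then $\Hom(S_\lambda,S_\mu)\neq0$.
\end{lem}

\begin{proof}
Take variables $y_{ic}$ for $1\leqslant i\leqslant k$ and $1\leqslant c\leqslant k+a$. Let $\Delta$ be the determinant of the first $k$ columns, and write
\[\Delta^{b/2}=\sum_Y\gamma_Y\prod_{i,c}\frac{y_{ic}^{Y_{ic}}}{Y_{ic}!}.\]
Let $U$ be the $k\times(k+a)$ matrix with all entries $1$, and put $\xi=\sum\gamma_Y[U+2Y]$. This vector is non-zero, and the matrices in its support have row sums $\mu$ and column sums $\lambda'$.

All entries of $U+2Y$ are odd. So by \eqref{lucas}, the only terms which survive in Lemma \ref{ops} are those with every $t_i$ even, and these have sign $+$. Hence $C_c^t$ kills $\xi$ when $t$ is odd. For $t=2s$, it acts on the coefficients $\gamma_Y$ exactly as the operator
\[\frac1{s!}\Bigl(\sum_iy_{ic}\frac{\partial}{\partial y_{i,c+1}}\Bigr)^s\]
does, and this operator kills $\Delta^{b/2}$. The same argument applies to the maps $R_c^t$. The result follows from Corollary \ref{homs}.
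\end{proof}

To bound multiplicities we need some projective modules. Define the symmetric function $g_r=\sum_{j=0}^rs_{(1^j)}s_{(r-j)}$.

\begin{lem}\label{proj}
For each $r$ there is a projective $\HH_r$-module $N_r$ which is the specialisation of a module for generic $q$ with Frobenius characteristic $g_r$.
\end{lem}

\begin{proof}
We use the Hecke--Clifford algebra \cite{o,ww}. It is generated by the $T_i$ and by anticommuting elements $c_1,\dots,c_r$ with $c_j^2=1$, subject to
\[T_ic_i=c_{i+1}T_i,\qquad T_ic_{i+1}=c_iT_i+(q-1)(c_{i+1}-c_i),\qquad T_ic_j=c_jT_i\quad(j\neq i,i+1).\]
It has a basis consisting of the products $c_{j_1}\cdots c_{j_l}T_w$ with $j_1<\dots<j_l$. Induce the module $T_i\mapsto q$ to this algebra and restrict back to the Hecke algebra. We obtain a left module with basis $\{c_{j_1}\cdots c_{j_l}\}$, which we regard as a right module through the anti-automorphism fixing each $T_i$. At $q=1$ it is the exterior algebra of the natural permutation module, so its characteristic is $g_r$. Let $N_r$ be its specialisation at $q=-1$.

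In $N_2$, the element $T_1+1$ sends $c_1$ to $c_1-c_2$ and sends $c_1c_2$ to $-2$. So $T_1+1$ has rank $2$, and $N_2$ is free over $\HH_2$. Let $\mathscr K$ be the subalgebra of $\HH_r$ generated by $T_1,T_3,T_5,\dots$. The restriction of $N_r$ to $\mathscr K$ is an outer tensor product of copies of $N_2$, together with $N_1$ if $r$ is odd, and so is free. By Du's theorem on vertices \cite[Theorem 3.1]{du}, in characteristic zero every $\HH_r$-module is projective relative to $\mathscr K$. So $N_r$ is projective.
\end{proof}

The irreducibility of $S_\mu$ is known, but it comes out of the same argument as the bound that we need.

\begin{prop}\label{once}
The module $S_\mu$ is simple, and occurs at most once as a composition factor of $S_\lambda$.
\end{prop}

\begin{proof}
For non-negative integers $r_1,\dots,r_k$ with sum $n=km$, let $N_{r_1,\dots,r_k}$ be the projective $\HH_n$-module induced from the outer tensor product of the $N_{r_j}$. For an $\HH_n$-module $L$, define
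\[\chi(L)=\sum\dim\Hom(N_{r_1,\dots,r_k},L)\,t_1^{r_1}\cdots t_k^{r_k}.\]
This polynomial has non-negative coefficients and is additive on composition factors. By projectivity, the dimensions for a Specht module $S_\nu$ can be computed at generic $q$. So $\chi(S_\nu)$ is the coefficient of $s_\nu(x)$ in
\[\prod_{j=1}^k\sum_{r\geqslant0}g_r(x)t_j^r=\prod_{i,j}\frac{1+x_it_j}{1-x_it_j}.\]
We use two standard facts about this product.

First, it equals $\sum_\kappa P_\kappa(x)Q_\kappa(t)$, summed over $2$-regular $\kappa$, where $P_\kappa$ and $Q_\kappa$ are Schur's $P$- and $Q$-functions \cite[Section III.8]{mac}. Here $P_\kappa$ is $s_\kappa$ plus Schur functions lower in the dominance order, and $Q_\kappa$ is a non-zero multiple of $P_\kappa$. Suppose $\nu$ is $2$-regular with at most $k$ rows. Then $\chi(S_\nu)$ is $Q_\nu$ plus a linear combination of the $Q_\kappa$ with $\kappa\vartriangleright\nu$. By Theorem \ref{reg} the same is true of $\chi(D^\nu)$. Taking a maximal $\kappa$ which occurs, we see that $\chi(D^\nu)$ involves a monomial $t^\kappa$ with $\kappa\trianglerighteq\nu$.

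Second, the coefficient of $s_\nu(x)$ is a hook Schur function in two copies of the variables $t_1,\dots,t_k$. The factorisation formula of Berele and Regev \cite[Theorem 6.20]{br} gives
\begin{equation}\label{factor}
\chi(S_\lambda)=\chi(S_\mu)=(t_1\cdots t_k)^{a+b}\prod_{i,j=1}^k(t_i+t_j).
\end{equation}
If $\kappa$ is a partition and $t^\kappa$ occurs in \eqref{factor}, then
\[\kappa\trianglelefteq(m+k-1,m+k-3,\dots,m-k+1)=\mu^R.\]

Now let $D^\nu$ be a composition factor of $S_\mu$. By Theorem \ref{reg}, $\nu\trianglerighteq\mu^R$, so $\nu$ has at most $k$ rows. The two facts above give $\nu\trianglelefteq\mu^R$. So $\nu=\mu^R$, and $S_\mu$ is simple by Theorem \ref{reg}. Finally, $\chi(S_\lambda)=\chi(S_\mu)\neq0$, so $S_\mu$ cannot occur twice in $S_\lambda$.
\end{proof}

\begin{thm}\label{thick}
Suppose $\Char\F=0$, and that $a$ and $b$ are positive and even. Then the Specht module for $((a+k)^k,k^b)$ is decomposable, with the simple module $S_{((a+b+k)^k)}$ as a direct summand.
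\end{thm}

\begin{proof}
By Lemma \ref{map} and Proposition \ref{once}, there is a surjection $S_\lambda\to S_\mu$. Since $\lambda'=((b+k)^k,k^a)$, there is also a surjection $S_{\lambda'}\to S_\mu$, whose dual is an embedding $S_\mu\to S_\lambda$. If the composite $S_\mu\to S_\lambda\to S_\mu$ were zero, then $S_\mu$ would occur twice in $S_\lambda$. So $S_\mu$ is a direct summand. It is a proper summand by Theorem \ref{reg}, because $\lambda^R$ has more than $k$ rows.
\end{proof}

\begin{rem}
For $k=1$, Theorem \ref{thick} is a case of Speyer's theorem \cite{s}. For $a=b=2$ these partitions are inflations of $(3,1^2)$, for which see \cite[Section 6]{bbs}. For $k\geqslant2$ they are never $2$-separated, since a $2$-separated partition with more than one row cannot have both its first two rows and its first two columns of equal length.
\end{rem}

We now assemble the classification.

\begin{thm}\label{main}
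Let $\lambda$ be a double hook. If $\Char\F=0$, then $S_\lambda$ is decomposable if and only if one of the following holds:
\begin{enumerate}
\item $\lambda$ is $2$-separated, and is neither $2$-regular nor $2$-restricted;
\item $\lambda=(a+2,a+2,2^b)$ with $a$ and $b$ positive and even.
\end{enumerate}
If neither holds, then $S_\lambda$ is indecomposable over every field.
\end{thm}

\begin{proof}
In characteristic zero, the two families are decomposable by Theorem \ref{sep} and by Theorem \ref{thick} with $k=2$. Suppose $\lambda$ lies in neither family, and let $\F$ be arbitrary. If $\lambda$ is not $2$-separated, then Theorem \ref{indec} applies. Otherwise, after conjugating if necessary, $\lambda=\delta_k[\alpha,\varnothing]$. Its addable nodes of residue $k$ are then those in rows $1,\dots,k+1$, so Theorem \ref{scalar} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{blm} A.~Beilinson, G.~Lusztig and R.~MacPherson, A geometric setting for the quantum deformation of $GL_n$, \emph{Duke Math. J.} \textbf{61} (1990), 655--677.
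\bibitem{br} A.~Berele and A.~Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, \emph{Adv. Math.} \textbf{64} (1987), 118--175.
\bibitem{bbs} C.~Bessenrodt, C.~Bowman and L.~Sutton, Kronecker positivity and $2$-modular representation theory, arXiv:1903.07717.
\bibitem{bk1} J.~Brundan and A.~Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, \emph{Invent. Math.} \textbf{178} (2009), 451--484.
\bibitem{bk2} J.~Brundan and A.~Kleshchev, Graded decomposition numbers for cyclotomic Hecke algebras, \emph{Adv. Math.} \textbf{222} (2009), 1883--1942.
\bibitem{bkw} J.~Brundan, A.~Kleshchev and W.~Wang, Graded Specht modules, \emph{J. Reine Angew. Math.} \textbf{655} (2011), 61--87.
\bibitem{dj} R.~Dipper and G.~James, Representations of Hecke algebras of general linear groups, \emph{Proc. London Math. Soc.} \textbf{52} (1986), 20--52.
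\bibitem{df} C.~Dodge and M.~Fayers, Some new decomposable Specht modules, \emph{J. Algebra} \textbf{357} (2012), 235--262.
\bibitem{dg} S.~Donkin and H.~Geranios, Decompositions of some Specht modules I, \emph{J. Algebra} \textbf{550} (2020), 1--22.
\bibitem{du} J.~Du, The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$, \emph{Trans. Amer. Math. Soc.} \textbf{329} (1992), 273--287.
\bibitem{gh} H.~Geranios and A.~Higgins, On the endomorphism algebra of Specht modules in even characteristic, arXiv:2301.12582.
\bibitem{gg} R.~Gordon and E.~Green, Graded Artin algebras, \emph{J. Algebra} \textbf{76} (1982), 111--137.
\bibitem{gv} I.~Grojnowski and M.~Vazirani, Strong multiplicity one theorems for affine Hecke algebras of type A, \emph{Transform. Groups} \textbf{6} (2001), 143--155.
\bibitem{h} D.~Hemmer, Specht modules with trivial direct summands, arXiv:2608.13661.
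\bibitem{hm} J.~Hu and A.~Mathas, Graded induction for Specht modules, \emph{Int. Math. Res. Not.} (2012), 1230--1263.
\bibitem{j} G.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics 682, Springer, 1978.
\bibitem{j2} G.~James, The decomposition matrices of $GL_n(q)$ for $n\leqslant10$, \emph{Proc. London Math. Soc.} \textbf{60} (1990), 225--265.
\bibitem{k} A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.
\bibitem{kmr} A.~Kleshchev, A.~Mathas and A.~Ram, Universal graded Specht modules for cyclotomic Hecke algebras, \emph{Proc. London Math. Soc.} \textbf{105} (2012), 1245--1289.
\bibitem{mac} I.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.
\bibitem{gm} G.~Murphy, On decomposability of some Specht modules for symmetric groups, \emph{J. Algebra} \textbf{66} (1980), 156--168.
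\bibitem{o} G.~Olshanski, Quantized universal enveloping superalgebra of type $Q$ and a super-extension of the Hecke algebra, \emph{Lett. Math. Phys.} \textbf{24} (1992), 93--102.
\bibitem{s} L.~Speyer, Decomposable Specht modules for the Iwahori--Hecke algebra $\HH_{\F,-1}(\Sym_n)$, arXiv:1308.4296.
\bibitem{ww} J.~Wan and W.~Wang, Frobenius character formula and spin generic degrees for Hecke--Clifford algebra, \emph{Proc. London Math. Soc.} \textbf{106} (2013), 287--317.
\end{thebibliography}

\end{document}
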